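\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem*{question}{Question}

\newcommand{\AAA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Linking and non-compact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  On an asymptotically regular energy surface of classical mechanics in
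  $\R^{2n}$, homology in degree at least $n$ forces a closed characteristic.
  We show that this fails for general asymptotically flat hypersurfaces of
  contact type if $n\geq4$. It persists, on almost all nearby levels and under
  a uniform contact condition on the level itself, for arbitrary fibrewise
  bounded domains whose homology is induced from the configuration space.
  This includes the fibrewise convex case.
\end{abstract}

\maketitle


\section{Introduction\label{intro}}

Write $z=(q,p)$ for the points of the phase space $\R^{2n}=T^*\R^n$, let
$\pi(z)=q$, and let $\lambda=p\,\rmd q$. A smooth function $F$ determines a
vector field $X_F$ by $i_{X_F}\rmd\lambda=-\rmd F$. Up to parametrization, its
periodic orbits on a regular level $\Sigma$ depend on $\Sigma$ alone and are
called {\bf closed characteristics}. The level is of {\bf contact type} if
$\rmd\lambda$ has a primitive near $\Sigma$ that is nowhere zero on $X_F$. It is
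of {\bf restricted} contact type if that primitive has the form
$\lambda+\rmd f$.

For compact $\Sigma$ the existence problem is well understood. Viterbo
\cite{vit87} proved the Weinstein conjecture in $\R^{2n}$: every compact
hypersurface of contact type carries a closed characteristic. Without the
contact condition one finds closed characteristics on almost all nearby levels,
by the work of Hofer--Zehnder and Struwe \cite{hz94,str90}.

A hyperplane shows that compactness cannot simply be omitted. Van den Berg,
Pasquotto and Vandervorst \cite{bpv09} proposed to replace it by regularity at
infinity together with the topological condition
\[
H_i(\Sigma)\neq0\quad\text{for some}\quad n\leq i\leq2n-1.
\label{top}\tag{TOP}
\]
They proved that this suffices for the {\bf mechanical} Hamiltonians
$\frac12|p|^2+V(q)$, whose regular levels are always of contact type. Their
theorem was carried over to manifolds with flat ends in \cite{bprv16}, and to
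manifolds of bounded geometry by Suhr and Zehmisch \cite{sz16}. All three
papers use the Lagrangian action, and so depend on the special form of the
Hamiltonian. They leave open the following non-compact form of the Weinstein
conjecture.

\begin{question}
  Does a properly embedded, asymptotically flat hypersurface of contact type in
  $\R^{2n}$ carry a closed characteristic if it satisfies \eqref{top}?
\end{question}

Rabinowitz Floer homology was extended to a class of non-compact hypersurfaces
in \cite{pvw22} in order to get beyond the mechanical case. The strongest
existence result of this kind known to us is due to Fauck, Merry and
Wi\'sniewska \cite{fmw21}. It concerns certain hyperboloids and their compactly
supported deformations through hypersurfaces of that class; see also
\cite{cep17}.

We answer the question in the negative for all $n\geq4$. We also show which part
of \eqref{top} does force closed characteristics for general Hamiltonians: the
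part that comes from the configuration space.

\subsection{The theorems}

Let $F:\R^{2n}\to\R$ be smooth. Put $W_s=\{F\leq s\}$ and $\Sigma_s=\{F=s\}$, and
abbreviate $W=W_0$ and $\Sigma=\Sigma_0$. We assume that there are
$\varepsilon,K>0$ such that
\[
\frac1K\leq|\nabla F|\leq K
\quad\text{and}\quad
|\Hess F|\leq K
\label{reg}\tag{REG}
\]
on the {\bf strip} $\{|F|\leq\varepsilon\}$. This normalizes the defining
function. If $\Sigma$ has a tubular neighbourhood of uniform width, one may use
the signed distance near $\Sigma$. The flow $\varphi^t$ of $X_F$ is complete on
the strip.

Our {\bf asymptotic condition} excludes short, almost closed orbits at
infinity. For all $0<t_0<t_1$ we require, with $z$ in the strip, that
\[
\liminf_{|z|\to\infty}\;\min_{t\in[t_0,t_1]}|\varphi^t(z)-z|>0.
\label{ac}\tag{AC}
\]
This holds if $F$ is {\bf asymptotically flat}, i.e.\ if $\Hess F\to0$ at infinity
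in the strip, because $X_F$ is then almost constant along distant orbit segments
of bounded length. We say that $\Sigma$ is of {\bf uniform contact type} if there
is a function $f$ on the strip with
\[
\big|(\lambda+\rmd f)(X_F)\big|\geq\frac1K.
\label{ct}\tag{CT}
\]

The domain $W$ is {\bf fibrewise bounded} if
\[
\pi:W\longrightarrow\R^n\quad\text{is proper.}
\label{fb}\tag{FB}
\]
In this case the {\bf Hill region} $N=\pi(W)$ is closed. The product of a
relative cycle of $(\R^n,\R^n\setminus N)$ with a large ball of momenta is a
relative cycle of $(\R^{2n},\R^{2n}\setminus W)$. This defines a homomorphism
\[
\pi^!:H_k(\R^n,\R^n\setminus N)\longrightarrow
H_{k+n}(\R^{2n},\R^{2n}\setminus W),
\]
with coefficients in a fixed commutative ring. The {\bf linking condition} is
\[
\pi^!\neq0\quad\text{for some}\quad k\geq1.
\label{lnk}\tag{LNK}
\]
It implies \eqref{top} with $i=n+k-1$.

\begin{thm}
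  \label{thm1}
  Assume \eqref{reg}, \eqref{ac}, \eqref{fb} and \eqref{lnk}. Then there is
  $\delta>0$ such that $\Sigma_s$ carries a closed characteristic for almost
  every $s\in(-\delta,\delta)$. If \eqref{ct} holds as well, then $\Sigma$ carries
  a closed characteristic.
\end{thm}

Neither convexity nor reversibility is assumed.

\begin{thm}
  \label{thm2}
  Let $k\geq1$ and $n\geq3k+1$. There is an asymptotically flat function $F$ on
  $\R^{2n}$ satisfying \eqref{reg} and \eqref{ct} such that $\Sigma$ is connected,
  \[
  H_{n+k-1}(\Sigma;\Z)\cong\Z,
  \]
  and no level in the strip carries a closed characteristic.
\end{thm}

The hypersurface in Theorem \ref{thm2} is transverse to the radial vector field
and asymptotic to a cone. Remark \ref{sharp} shows that \eqref{lnk} cannot be
weakened to \eqref{top} even if \eqref{fb} holds. For $n=2$ and $n=3$ we do not
answer the question in full generality.

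The proof of Theorem \ref{thm1} is built on the linking idea of \cite{sz16},
which goes back to \cite{bpv09}. A relative cycle of the Hill region, regarded as
a family of constant loops, links with a set of small loops. It also bounds a
chain of controlled action, obtained by stretching its loops out of the Hill
region. We transfer this to the Hamiltonian action, where a barrier in the
momenta takes over the role of the kinetic energy. We use the cut-off
Hamiltonians of Hofer and Zehnder \cite{hz94} and the discretization of Chaperon
\cite{cha84}.

Section \ref{action} sets up the action, Section \ref{comp} treats compactness,
and Section \ref{mountain} contains the linking argument. Theorem \ref{thm2} is
proved in Section \ref{example}.

\subsection{Convex fibres and hyperboloids\label{cors}}

For fibrewise convex domains the criterion of \cite{bpv09} holds unchanged.

\begin{cor}
  Assume \eqref{reg}, \eqref{ac} and \eqref{fb}, and let the fibres of $W$ be
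  convex. If $\Sigma$ satisfies \eqref{top}, then the conclusions of Theorem
  \ref{thm1} hold.
\end{cor}

\begin{proof}
  The interior of $W$ has convex fibres, so it is homotopy equivalent to an open
  subset of $\R^n$. Hence $H_i(W)=0$ for $i\geq n$, and the Mayer--Vietoris
  sequence gives
  \[
  H_i(\Sigma)\cong H_i(\R^{2n}\setminus W)\cong
  H_{i+1}(\R^{2n},\R^{2n}\setminus W).
  \]
  Alexander duality identifies $\pi^!$, up to sign, with the pull-back
  $H^{n-k}_c(N)\to H^{n-k}_c(W)$ in \v Cech cohomology with compact supports.
  This is an isomorphism by the Vietoris--Begle theorem, since $\pi:W\to N$ is
  proper with acyclic fibres. So \eqref{lnk} holds with $k=i+1-n$.
\end{proof}

Next let $1\leq k<n$. Let $H_0$ be a positive definite quadratic form on
$\R^{2k}$, and let $H_1$ be a quadratic form on $\R^{2n-2k}$ whose Hamiltonian
vector field has no eigenvalue on the imaginary axis. The hyperboloids of
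\cite{fmw21} are positive levels of such sums $H_0+H_1$. We can allow
perturbations without compact support, and we need no condition along a
deformation.

\begin{cor}
  Let $H=H_0+H_1+P$, where $\nabla P$ and $\Hess P$ are bounded. There is $E_0$
  such that almost every level $\{H=E\}$ with $E>E_0$ carries a closed
  characteristic, as does every regular level of restricted contact type with
  $E>E_0$. If $H=(H_0+H_1)\circ\Phi$ for a compactly supported diffeomorphism
  $\Phi$, one can take $E_0=0$.
\end{cor}

\begin{proof}
  Write $z=(z_0,z')$. The stable and unstable spaces of $H_1$ are transverse
  Lagrangians. So in suitable symplectic coordinates $H_1=p'\cdot Aq'$ with
  $A+A^t>0$, and $H_1$ is definite of opposite signs on the Lagrangians
  $\{p'=\pm q'\}$. After a further linear symplectic change, $H_0+H_1$ is positive
  definite on $V^+=\{q'=0\}$ and negative definite on $V^-=\{z_0=0,\,p'=0\}$.

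  Let $E>E_0=\sup_{V^-}H$ be a regular value. Then $W=\{H\leq E\}$ satisfies
  \eqref{fb}, contains $V^-$, and meets $V^+$ in a compact set. A large disc in
  $\pi(V^+)$ gives \eqref{lnk}, because large spheres in $V^+$ link $V^-$. If
  $H=(H_0+H_1)\circ\Phi$ and $E>0$, use $\Phi^{-1}(V^-)$ in place of $V^-$.

  Choose a smooth $w\geq1$ with $|\nabla w|\leq1$ that equals $1$ on a large ball
  about the origin and $|z|-\mathrm{const}$ near infinity. Then $F=(H-E)/w$ is
  asymptotically flat and satisfies \eqref{reg}. The closed characteristics of
  $\Sigma_s$ are periodic orbits of $H-sw$. For $|s|\leq1$, this vector field
  differs from the linear one by a term that is bounded independently of $w$.
  Hyperbolicity therefore bounds $z'$ along periodic orbits, and the equation
  $H=E+sw$ then bounds $z_0$. Both bounds are independent of $w$. So we may
  assume that all these orbits lie in the ball, where $F=H-E$.

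  Theorem \ref{thm1} and Sard's theorem give the statement about almost every
  $E$. In Section \ref{end} the inequality \eqref{ct} is used only along closed
  characteristics on levels close to $\Sigma$. These stay in a compact set here,
  so restricted contact type suffices.
\end{proof}


\section{The discrete action\label{action}}

Until the end of Section \ref{mountain} we assume \eqref{reg}, \eqref{ac},
\eqref{fb} and \eqref{lnk}.

\subsection{The barrier\label{barrier}}

Fix a class $\gamma$ of degree $k\geq1$ with $\pi^!\gamma\neq0$. It comes from a
class in $H_k(B,C)$, also denoted by $\gamma$, where $B\subset\R^n$ is a closed
ball and $C\subset B\setminus N$ is compact. Since $k\geq1$, the set $C$ is not
empty.

By \eqref{reg}, the set $W_\varepsilon$ lies within distance $K\varepsilon$ of $W$,
so $\pi$ is proper on $W_\varepsilon$. The closed sets $\pi(W_s)$ therefore
decrease to $N$ as $s\searrow0$. Fix $\delta\in(0,\varepsilon)$ with
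\[
C\cap\pi(W_\delta)=\emptyset.
\]

Let $\chi:\R^n\to[0,1]$ be smooth, compactly supported and equal to $1$ on $B$.
Choose $R\geq1$ so large that
\[
\Gamma=\supp\chi\times\{|p|\geq R\}
\]
has distance at least $2$ from $W_\delta$. Put $L=4\diam B$. Let $b$ be a smooth
convex function on $[0,\infty)$ that vanishes on $[0,R]$ and has slope $L+1$ on
$[R+1,\infty)$. The {\bf barrier} $\chi(q)\,b(|p|)$ is supported in $\Gamma$. With
$c_0=(L+1)(R+1)$ we have
\begin{equation}
  \label{bineq}
  (L+1)\rho-c_0\leq b(\rho)\leq(L+1)\rho,
  \qquad
  0\leq\rho\,b'(\rho)-b(\rho)\leq c_0.
\end{equation}
We set $m=5c_0$.

\subsection{Admissible Hamiltonians}

A smooth non-increasing function $h:\R\to[0,m]$ is {\bf admissible} if it equals
$m$ near $(-\infty,-\delta]$ and $0$ near $[\delta,\infty)$. The numbers $\delta$
and $m$ do not depend on $h$. Fix such an $h$, put $G=h\circ F$, and let $\psi^t$ be
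the Hamiltonian flow of $-G$. On the strip,
\[
\psi^t(z)=\varphi^{\,t\,|h'(F(z))|}(z).
\]
The function $G$ is locally constant near $\{|F|\geq\delta\}$, and it has bounded
first and second derivatives by \eqref{reg}.

Write $\psi^t(q,p)=(Q,P)$. For $0\leq t\leq\tau$ with $\tau$ small, the differential
of $\psi^t$ is uniformly close to the identity. Hence $(q,p)\mapsto(q,P)$ is a
diffeomorphism of $\R^{2n}$. We take $\tau=1/r$, where $r$ is a large multiple of
$4$ such that also
\begin{equation}
  \label{tau}
  \tau(L+1)\max|\nabla\chi|\leq\frac1R.
\end{equation}
Let $a_t(q,p)$ be the integral of $\lambda+G\,\rmd t$ along the trajectory from
$(q,p)$ to $(Q,P)$. Then $\rmd a=P\,\rmd Q-p\,\rmd q+G\,\rmd t$. So the
{\bf generating function} $g_t(q,P)=a_t-P\cdot(Q-q)$ satisfies
\begin{equation}
  \label{gen}
  \rmd g=(P-p)\,\rmd q-(Q-q)\,\rmd P+G(q,p)\,\rmd t.
\end{equation}
From now on $g=g_\tau$. Integrating in $t$ gives $0\leq g\leq\tau m$. Points near
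$\{|F|\geq\delta\}$ are fixed by the flow, so
\begin{equation}
  \label{gconst}
  g=\tau m\;\text{ on }W_{-\delta},
  \qquad
  g=0\;\text{ outside }W_\delta.
\end{equation}

\subsection{The action functional}

Let $\XX=(\R^{2n})^r$ be the space of {\bf discrete loops} $\mathbf z=(z_j)$, where
$z_j=(q_j,p_j)$ and $j\in\Z/r\Z$. Put
\[
\QQ(\mathbf z)=\sum_jp_j\cdot(q_{j+1}-q_j),
\qquad
\ell(z)=\tau\chi(q)\,b(|p|)-g(z).
\]
The {\bf discrete action} is
\[
\AAA(\mathbf z)=\QQ(\mathbf z)-\sum_j\ell(z_j).
\]
The quadratic form $\QQ$ is invariant under translations of the loop.

\subsection{Critical points\label{crit}}

To $z=(q,p)$ we assign the points
\[
x(z)=\big(q,\;p+\partial_q\ell(z)\big),
\qquad
y(z)=\big(q+\partial_p\ell(z),\;p\big).
\]
Differentiating $\AAA$ gives
\begin{equation}
  \label{jump}
  x(z_{j+1})-y(z_j)=\big(\partial_{p_j}\AAA,\;-\partial_{q_{j+1}}\AAA\big).
\end{equation}

\begin{lem}
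  \label{step}
  If $z\notin\Gamma$, then $y(z)=\psi^\tau\big(x(z)\big)$. If $z\in W_\delta$, then
  $x(z)\in W_\delta$. If $z\in\Gamma$, then $x(z)$ has distance at least $1$ from
  $W_\delta$.
\end{lem}

\begin{proof}
  The first claim is \eqref{gen}. If $z\notin\Gamma$ and $x(z)\notin W_\delta$, then
  $x(z)$ is a fixed point of $\psi^\tau$, so $z=x(z)\notin W_\delta$. This gives the
  second claim. For $z\in\Gamma$, the momentum of $x(z)$ is
  $p+\tau\,b(|p|)\nabla\chi(q)$. By \eqref{bineq} and \eqref{tau} its norm is at least
  $|p|(1-1/R)\geq R-1$. So $x(z)$ is within distance $1$ of $\Gamma$.
\end{proof}

Let $\mathbf z$ be a critical point with no $z_j$ in $\Gamma$. Then $x(z_0)$ lies on a
$1$-periodic orbit $u$ of $\psi^t$. Each term $p_j\cdot(q_{j+1}-q_j)+g(z_j)$ equals
$a_\tau(x(z_j))$, so
\begin{equation}
  \label{value}
  \AAA(\mathbf z)=\int_u\lambda+G(u).
\end{equation}


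\section{Compactness\label{comp}}

\subsection{Cerami sequences}

A sequence $\mathbf z^\nu$ in $\XX$ is a {\bf Cerami sequence} at level $c$, see
\cite{cer78}, if
\[
\AAA(\mathbf z^\nu)\to c
\quad\text{and}\quad
\big(1+|\mathbf z^\nu|\big)\,|\nabla\AAA(\mathbf z^\nu)|\to0.
\]

\begin{prop}
  \label{cerami}
  Suppose that there is a Cerami sequence at a level $c\in(m,2m]$. Then for some
  $s\in(-\delta,\delta)$ with $h'(s)\neq0$ there is a periodic orbit $u$ of $X_F$ on
  $\Sigma_s$ with period $|h'(s)|$, not necessarily minimal, and with
  $0<\int_u\lambda\leq2m$.
\end{prop}

\begin{proof}
  We omit the index $\nu$ and pass to subsequences freely.

  Suppose first that no $z_j$ lies in $W_\delta$. Then $g$ vanishes near every $z_j$,
  and \eqref{bineq} gives
  \[
  \AAA-\sum_jp_j\cdot\partial_{p_j}\AAA
  =\tau\sum_j\chi(q_j)\Big(|p_j|\,b'(|p_j|)-b(|p_j|)\Big)\leq c_0.
  \]
  The left hand side tends to $c>c_0$, which is impossible. After a cyclic shift
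  we may thus assume that $z_0\in W_\delta$. Then $x_0=x(z_0)\in W_\delta$ by Lemma
  \ref{step}.

  We claim that
  \[
  x(z_j)-\psi^{j\tau}(x_0)\longrightarrow0
  \qquad\text{for }j=0,\ldots,r.
  \]
  Assume this for some $j$. As $W_\delta$ is invariant, the distance from $x(z_j)$ to
  $W_\delta$ tends to zero. By Lemma \ref{step}, eventually $z_j\notin\Gamma$ and
  $y(z_j)=\psi^\tau(x(z_j))$. Since $\psi^\tau$ is globally Lipschitz, \eqref{jump} gives
  the claim for $j+1$. In particular $\psi^1(x_0)-x_0\to0$.

  Put $t=|h'(F(x_0))|$. The orbit of $x_0$ under $\psi$ has speed at most $Kt$. The
  coordinates of $z_j$ are taken from $x(z_j)$ and $y(z_j)$, so
  \[
  |z_j-x_0|\leq2Kt+o(1).
  \]
  If $t\to0$, translation invariance gives $\QQ(\mathbf z)\to0$. Since
  $\AAA\leq\QQ+m$, this contradicts $c>m$. So $t$ stays in a compact subinterval of
  $(0,\infty)$, the point $x_0$ lies in the strip, and $\varphi^t(x_0)-x_0\to0$. By
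  \eqref{ac}, the points $x_0$ are bounded.

  Hence a subsequence of $\mathbf z^\nu$ converges to a critical point of value $c$.
  Its points $x(z_j)$ lie in $W_\delta$, so none of its $z_j$ lies in $\Gamma$. The
  corresponding orbit $u$ lies on a level $\Sigma_s$ with $|h'(s)|=\lim t>0$. By
  \eqref{value} we have $\int_u\lambda=c-h(s)\in(0,2m]$.
\end{proof}

\subsection{The least period}

For $|s|\leq\varepsilon$ let $T(s)\in[0,\infty]$ be the infimum of the periods of the
periodic orbits of $X_F$ on $\Sigma_s$.

\begin{lem}
  \label{lsc}
  The function $T$ is positive and lower semi-continuous.
\end{lem}

\begin{proof}
  By \eqref{reg}, orbits in the strip have speed at least $1/K$ and acceleration at
  most $K^2$. Hence
  \[
  \big(\varphi^t(z)-z\big)\cdot X_F(z)\geq\frac{t}{K^2}-\frac{K^3t^2}{2},
  \]
  and all periods are at least $2/K^5$. By \eqref{ac}, a sequence of periodic orbits
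  with bounded periods stays in a compact set. So a subsequence converges to a
  periodic orbit.
\end{proof}


\section{Mountain pass\label{mountain}}

In view of Proposition \ref{cerami}, the main step towards Theorem \ref{thm1} is the
following.

\begin{prop}
  \label{exist}
  For every admissible $h$, the action $\AAA$ has a Cerami sequence at some level in
  $(m,2m]$.
\end{prop}

\subsection{The linked set\label{linked}}

Let $\XX^0\cong\R^{2n}$ be the space of constant loops. On the complementary space of
loops with mean zero, $\QQ$ is non-degenerate. It vanishes on the two summands of this
space given by $q_j=0$ and by $p_j=0$. We denote the first of them by
\[
\PP=\Big\{q_j=0\text{ for all }j,\;\;\textstyle\sum_jp_j=0\Big\}.
\]
It follows that there is a splitting $\XX=\XX^0\oplus\XX^+\oplus\XX^-$, with $\QQ$
positive definite on $\XX^+$ and negative definite on $\XX^-$, and that
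\[
\dim\XX^\pm=\dim\PP=n(r-1).
\]
Since $\PP\cap\XX^+=0$, the projection $\PP\to\XX^-$ is an isomorphism.

Put $W'=W_{-\varepsilon}\subset\XX^0$. By \eqref{reg}, the set $W_{-\delta}$ contains
the neighbourhood of $W'$ of width $\rho_0=(\varepsilon-\delta)/K$. Define closed sets
\[
\DD=W'+\{\mathbf z\in\XX^+:|\mathbf z|\leq\rho_0\},
\qquad
\BB=W'+\{\mathbf z\in\XX^+:|\mathbf z|=\rho_0\}.
\]
All points of a loop in $\DD$ lie in $W_{-\delta}$, so $\AAA=\QQ+m$ on $\DD$ by
\eqref{gconst}. Thus there is $\eta\in(0,m)$ with
\begin{equation}
  \label{lower}
  \AAA\geq m\;\text{ on }\DD,
  \qquad
  \AAA>m+\eta\;\text{ on }\BB.
\end{equation}

\subsection{The linking set}

Consider the convex body of momenta
\[
D=\Big\{\mathbf p\in(\R^n)^r:\;\tau\sum_j|p_j|\leq2c_0\Big\}.
\]
Let $\Theta_0:B\times D\to\XX$ send $(q,\mathbf p)$ to the loop with $z_j=(q,p_j)$. On
these loops $\QQ=0$, so $\AAA\leq m$. If $q\in C$, then $\AAA\leq0$ by \eqref{gconst}.
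If $\mathbf p\in\partial D$, then $\AAA\leq m-c_0$ by \eqref{bineq}. Therefore
\[
\alpha=(\Theta_0)_*\big(\gamma\times[D,\partial D]\big)
\]
is a class in the homology of $\big(\{\AAA\leq m\},\{\AAA<m\}\big)$.

\begin{lem}
  \label{links}
  The image of $\alpha$ in $H_*\big(\{\AAA\leq m+\eta\},\{\AAA<m\}\big)$ is non-zero.
\end{lem}

\begin{proof}
  By \eqref{lower} it suffices to show that $\alpha$ is non-zero in
  $H_*(\XX\setminus\BB,\XX\setminus\DD)$. The map $\Theta_0$ takes values in
  $\YY=\XX^0\oplus\PP$, and we have $\YY\cap\BB=\emptyset$ and $\YY\cap\DD=W'$.

  We claim that the inclusion
  \[
  (\YY,\YY\setminus W')\longrightarrow(\XX\setminus\BB,\XX\setminus\DD)
  \]
  is an isomorphism in homology. By excision we may intersect both pairs with the open
  set on which the $\XX^+$-component has norm less than $\rho_0$. Projection along
  $\XX^+$ then identifies the homology of both pairs with that of
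  \[
  (\R^{2n},\R^{2n}\setminus W')\times(\XX^-,\XX^-\setminus0),
  \]
  because $\PP\to\XX^-$ is an isomorphism. This proves the claim.

  The fibres of $W$ over $B$ lie in $\{|p|<R\}$, and the constant sequences with
  $|p|\leq R$ lie in the interior of $D$. So we may shrink $D$ to the product of this
  ball of constant sequences with a small ball in $\PP$. Hence the image of $\alpha$ in
  $H_*(\YY,\YY\setminus W')$ is, up to sign, the product of the image of $\pi^!\gamma$
  in $H_*(\R^{2n},\R^{2n}\setminus W')$ with the orientation class of $\PP$.

  Finally, the flow of $\nabla F/|\nabla F|^2$ on the strip shows that
  $\R^{2n}\setminus W\subset\R^{2n}\setminus W'$ is a homotopy equivalence. So the image
  of $\pi^!\gamma$ is non-zero.
\end{proof}

\subsection{A chain}

We now stretch the loops out of the Hill region. In \cite{sz16} the loops are moved
almost entirely outside, with the help of a cancellation of Morse handles. Here it is
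enough that they spend a quarter of their time outside.

\begin{lem}
  \label{bounds}
  The image of $\alpha$ in $H_*\big(\{\AAA\leq2m\},\{\AAA<m\}\big)$ is zero.
\end{lem}

\begin{proof}
  Pick a point $o\in C$. Let $\beta:\R/\Z\to[0,1]$ be $0$ on $[0,\frac14]$, be $1$ on
  $[\frac12,\frac34]$, and be linear in between. For $\sigma\in[0,1]$ let
  $\Theta_\sigma(q,\mathbf p)$ be the loop with momenta $p_j$ and positions
  \[
  q_j=q+\sigma\,\beta(j\tau)\,(o-q)\in B.
  \]
  Then $|q_{j+1}-q_j|\leq\tau L$. Since $\chi=1$ on $B$, the inequality \eqref{bineq}
  gives
  \[
  \AAA\big(\Theta_\sigma(q,\mathbf p)\big)\leq c_0-\tau\sum_j|p_j|+\sum_jg(z_j).
  \]
  This is always at most $c_0+m\leq2m$. For $\mathbf p\in\partial D$ it is at most
  $m-c_0$. If $q\in C$ or $\sigma=1$, then at least $r/4$ of the $q_j$ lie in $C$, and
  $g(z_j)=0$ for these indices. In this case
  \[
  \AAA\leq c_0+\tfrac34m<m.
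  \]
  So $\Theta_\sigma$ is a homotopy of maps of pairs from $(B,C)\times(D,\partial D)$ to
  $\big(\{\AAA\leq2m\},\{\AAA<m\}\big)$, and $\Theta_1$ takes values in $\{\AAA<m\}$.
\end{proof}

\subsection{The minmax argument}

\begin{proof}[Proof of Proposition \ref{exist}]
  Suppose that there is no Cerami sequence at any level in $[m+\eta,2m]$. Then
  $(1+|\mathbf z|)|\nabla\AAA|$ has a positive lower bound on
  $\{m+\eta\leq\AAA\leq2m\}$. On this set the vector field
  $-\nabla\AAA/|\nabla\AAA|^2$ has at most linear growth, so its trajectories exist
  until they reach the level $m+\eta$. They define a strong deformation retraction of
  $\{\AAA\leq2m\}$ onto $\{\AAA\leq m+\eta\}$. This contradicts Lemmata \ref{links} and
  \ref{bounds}.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}\label{end}}

The passage to almost every level is of the kind used in \cite{hz94,ms05}. We claim that
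\[
\int_{-\delta}^{\delta}T(s)\,\rmd s\leq m.
\]
Otherwise Lemma \ref{lsc} provides a smooth function $\vartheta$ with compact support in
$(-\delta,\delta)$ such that $0\leq\vartheta<T$ and $\int\vartheta=m$. The function
$h(s)=\int_s^\infty\vartheta$ is admissible. Propositions \ref{exist} and \ref{cerami} give
a periodic orbit on some $\Sigma_s$ with period $0<\vartheta(s)<T(s)$, a contradiction.
Hence $T$ is finite almost everywhere on $(-\delta,\delta)$.

Now assume \eqref{ct}. Use admissible functions $h_\nu$ for which the support of $h_\nu'$
shrinks to $0$. We obtain periodic orbits $u_\nu$ on levels $s_\nu\to0$ with
\[
0<\int_{u_\nu}(\lambda+\rmd f)\leq2m.
\]
By \eqref{ct} their periods are at most $2mK$. Lemma \ref{lsc} gives $T(0)\leq2mK$.
\qed


\section{A hypersurface without closed characteristics\label{example}}

The boundary of a Liouville sector has no closed characteristics, and such sectors arise
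from Liouville hypersurfaces in a contact manifold, see \cite{gps20}. To prove Theorem
\ref{thm2} we construct a Liouville hypersurface in the standard sphere whose skeleton is
a closed manifold of more than half its dimension. Fix $k\geq1$ and $n\geq3k+1$, and put
$l=n-1-2k\geq1$.

\subsection{A large skeleton}

We start from the example of Geiges and Mitsumatsu \cite{gei95,mit95}. Let
$A\in\mathrm{SL}_2(\Z)$ have eigenvalues $\rme^{\pm\kappa}$ with $\kappa>0$. Choose linear
coordinates on $\R^2$ in which $A(x,y)=(\rme^{-\kappa}x,\rme^\kappa y)$. Let $M$ be the
quotient of $\R\times T^2$ by $(t,\xi)\mapsto(t+\kappa,A\xi)$. This is a closed orientable
$3$-manifold, and the forms $\theta_1=\rme^t\rmd x$ and $\theta_2=\rme^{-t}\rmd y$ descend
to it.

On $V_0=M\times\R$, with $v$ the last coordinate, put $\lambda_0=\theta_1+v\theta_2$. Then
\[
\rmd\lambda_0=\rmd t\wedge\theta_1+(\rmd v-v\,\rmd t)\wedge\theta_2.
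\]
So $\rmd\lambda_0$ is symplectic, $TV_0$ is a trivial symplectic vector bundle, and the
Liouville vector field is $\partial_t+2v\partial_v$.

Let $V=V_0^k\times T^*S^l$. Denote the sum of the Liouville forms of the factors by
$\lambda_V$, and its Liouville vector field by $Z$. Then $\dim V=2n-2$, and $V$ is a vector
bundle over the closed connected orientable manifold
\[
\Lambda=M^k\times S^l,
\qquad
\dim\Lambda=3k+l=n+k-1.
\]
Let $\zeta$ be the fibre variable of $T^*S^l$. The squared fibre norm
$S=v_1^2+\dots+v_k^2+|\zeta|^2$ satisfies
\begin{equation}
  \label{zs}
  \rmd S(Z)\geq S.
\end{equation}

\subsection{A contact embedding}

We use Gromov's $h$-principle for contact immersions, see \cite[Section 3.4.3]{gro86} and
\cite[Section 16.4]{em02}, in the following form. Let $Y$ be a cooriented contact manifold
of dimension at most $2n-3$. Consider bundle monomorphisms $TY\to T\R^{2n-1}$ that are
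transverse to the standard contact structure and map the contact structure of $Y$ into it
conformally symplectically. Every such monomorphism is homotopic, through such
monomorphisms, to the differential of an immersion.

\begin{lem}
  \label{embed}
  A neighbourhood of $\Lambda\times\{0\}$ in $\big(V\times\R,\ker(\rmd w+\lambda_V)\big)$
  admits a contact embedding into the standard sphere $S^{2n-1}$ that preserves the
  coorientation.
\end{lem}

\begin{proof}
  The sphere minus a point is contactomorphic to the standard $\R^{2n-1}$, so we construct
  an embedding into $\R^{2n-1}$. The contactization $Y=V_0^k\times\R$ has dimension
  $4k+1\leq2n-3$, and its contact structure is a trivial symplectic bundle. Hence there is
  a contact immersion $Y\to\R^{2n-1}$ with trivial conformal symplectic normal bundle. By
  the neighbourhood theorem for contact submanifolds \cite[Section 2.5]{gei08}, it extends
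  to a contact local diffeomorphism $\Psi$ on a neighbourhood of $M^k$ in the
  contactization of $V_0^k\times\R^{2l}$.

  Next we make $\Psi$ injective near $M^k$. The pairs $\xi\neq\xi'$ in $M^k$ with
  $\Psi(\xi)=\Psi(\xi')$ form a compact set disjoint from the diagonal. Contact vector
  fields with arbitrarily small support span every tangent space. So there is a
  finite-dimensional family $\phi_\mu$ of contactomorphisms of the domain, with $\phi_0$
  the identity, such that
  \[
  (\mu,\xi,\xi')\longmapsto\Psi\phi_\mu(\xi)-\Psi\phi_\mu(\xi')
  \]
  is a submersion at $\mu=0$ along these pairs. Since $6k<2n-1$, Sard's theorem gives a
  small $\mu$ for which $\Psi\phi_\mu$ is injective on $M^k$. Then $\Psi\phi_\mu$ embeds a
  neighbourhood $U$ of $M^k$.

  The Whitney sphere $S^l\to\R^{2l}$ is an exact Lagrangian immersion with an embedded
  Legendrian lift. After scaling, this lift lies in any given neighbourhood of the origin.
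  By the Lagrangian neighbourhood theorem, the immersion extends to an exact symplectic
  immersion of a neighbourhood of the zero section of $T^*S^l$. This lifts to a map of
  contactizations that preserves the contact forms and is an embedding near $S^l$. Its
  product with the identity of $V_0^k$ embeds a neighbourhood of $\Lambda\times\{0\}$ into
  $U$, again preserving the contact forms.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Choose $a>0$ so small that Lemma \ref{embed} applies on
\[
\NN=\{S+w^2\leq3a^2\}\subset V\times\R.
\]
Let $\lambda_\st=\lambda-\frac12\rmd(q\cdot p)$ be the radial Liouville form. The cone in
$\R^{2n}\setminus0$ over the image of $\NN$ is identified with $(0,\infty)\times\NN$ in
such a way that
\[
\lambda_\st=\rho\,(\rmd w+\lambda_V).
\]
Here $\rho$ is homogeneous of degree two and comparable to $|z|^2$. On this cone put
\[
H=\rho\,(a^2-S-w^2),
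\qquad
f=\rho w.
\]
Substitution into $\rmd\lambda_\st=\rmd\rho\wedge(\rmd w+\lambda_V)+\rho\,\rmd\lambda_V$
shows that $X_f=w\partial_w+Z-\rho\partial_\rho$. With \eqref{zs} we obtain
\begin{equation}
  \label{lyap}
  \rmd f(X_H)=-\rmd H(X_f)=\rho\,\big(a^2-S+w^2+\rmd S(Z)\big)\geq a^2\rho.
\end{equation}

Extend $H$ to a smooth function on $\R^{2n}\setminus0$ that is homogeneous of degree two
and negative outside the cone. It has no critical point: off $\{H=0\}$ this follows from
homogeneity, and on $\{H=0\}$ it holds because $a^2$ is a regular value of $S+w^2$. So
$|\nabla H|$ is comparable to $|z|$. Define
\[
F=\frac{H-1}{|z|},
\]
modified near the origin so that it is smooth and less than $-1$ there.

The level $\Sigma=\{H=1\}$ is a radial graph over the open disc bundle $\{S+w^2<a^2\}$ over
$\Lambda$. Hence it is connected, and $H_{n+k-1}(\Sigma;\Z)\cong\Z$.

On the strip $\{|F|\leq\varepsilon\}$ the norm $|z|$ is bounded below, uniformly for small
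$\varepsilon$, and
\[
\frac{H}{|z|^2}\geq\frac1{|z|^2}-\frac{\varepsilon}{|z|}\geq-\frac{\varepsilon^2}4.
\]
So for small $\varepsilon$ the strip lies in the cone over $\NN$. There we have
\[
\nabla F=\frac{\nabla H}{|z|}-F\,\frac{z}{|z|^2},
\qquad
\Hess F=O\big(|z|^{-1}\big).
\]
This proves \eqref{reg} and asymptotic flatness for small $\varepsilon$.

Since $|\rmd f|=O(|z|)$, the formula for $\nabla F$ and \eqref{lyap} give positive constants
$c_1,c_2$, independent of $\varepsilon$, with
\[
\rmd f(X_F)\geq c_1|z|-c_2\varepsilon
\]
on the strip. For small $\varepsilon$ the right hand side has a positive lower bound. Thus
$f$ increases strictly along every orbit in the strip, and no orbit is closed. Finally,
\[
\lambda_\st(X_F)=\frac12\,\rmd F(z)=\frac{H+1}{2|z|}\geq-\frac\varepsilon2
\]
on the strip. So the primitive $\lambda_\st+\rmd f$ gives \eqref{ct} for small $\varepsilon$.
\qed

\begin{rem}
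  \label{sharp}
  Using contact dilations of $\R^{2n-1}$ and a unitary map, we can arrange that the cone over
  $\NN$ lies in $\{2|p|\leq|q|\}$. The domain
  \[
  W\cap\{|p|^2-|q|^2\leq1\}
  \]
  is fibrewise bounded, and its boundary is the disjoint union of $\Sigma$ and a hyperboloid.
  Near the hyperboloid take $(|p|^2-|q|^2-1)/|z|$ as the defining function, and let $q\cdot p$
  play the role of $f$. The estimates above hold there as well. The resulting domain satisfies
  \eqref{reg}, \eqref{ac}, \eqref{ct}, \eqref{fb} and \eqref{top}, and no nearby level carries a
  closed characteristic. Hence \eqref{top} cannot replace \eqref{lnk} in Theorem \ref{thm1}.
\end{rem}


\end{document}
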